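\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]

\def\f{\varphi}
\def\lra{\longrightarrow}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\CC{\mathcal C}
\def\F{\mathcal F}
\def\HH{\mathcal H}
\def\I{\mathcal I}
\def\K{\mathcal K}
\def\O{\mathcal O}
\def\Q{\mathcal Q}
\def\V{\mathcal V}
\def\P{\mathbb P}
\def\W{\mathbb W}
\def\M{\operatorname{M}}
\def\Hom{\operatorname{Hom}}
\def\sHom{\mathcal{H}om}
\def\Ext{\operatorname{Ext}}
\def\Aut{\operatorname{Aut}}
\def\Ker{\operatorname{Ker}}
\def\Coker{\operatorname{Coker}}
\def\tr{\operatorname{tr}}

\begin{document}

\title[Strata of plane sheaves of arbitrary rank and slope]
{On the strata of the moduli spaces of semi-stable plane sheaves of arbitrary rank and slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Maican's stratification of the moduli space of plane sheaves with Hilbert polynomial $6m+1$ to all moduli spaces of Gieseker semi-stable sheaves of dimension one or two on the complex projective plane. There is no restriction on the rank or on the slope. The sheaves, or their duals, are described by resolutions of length one whose terms come from a helix of exceptional bundles chosen according to the slope. We decide by explicit inequalities which resolutions occur, we show that the strata are irreducible, and we compute their codimensions.
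\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\M(\xi)$ be the moduli space of Gieseker semi-stable sheaves on $\P^2(\mathbb C)$ of class $\xi=(r,c,\chi)$, where $r$ is the rank, $c$ the first Chern class and $\chi$ the Euler characteristic. In \cite{M1} Maican divided $\M(0,6,1)$ into six irreducible locally closed subsets. Each is given by cohomological conditions, consists of cokernels of morphisms between two fixed bundles, and is a geometric quotient of a set of such morphisms. We shall find the complete list of strata for every $\xi$. We assume throughout that $r=0<c$, or that $r>0$ and the discriminant satisfies $\Delta(\xi)\ge 1/2$. The other non-empty moduli spaces of positive rank are points \cite{DLP}.

In place of the line bundles $\O(-k)$ we use a \emph{helix}. This is a sequence $(E_k)_{k\in\mathbb Z}$ of exceptional bundles such that $E_{k+3}=E_k(-3)$ and each $(E_{k+2},E_{k+1},E_k)$ is an exceptional triple. For an exceptional bundle $E$ put
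\[
w(E)=\tfrac12\Big(3-\sqrt{9-4/r(E)^2}\Big).
\]
By \cite{D2}, the open intervals with centre $\mu(E)$ and radius $w(E)$ are disjoint and cover $\mathbb Q$. Hence $\xi$ is of exactly one of the following two kinds.
\begin{itemize}
\item \emph{First kind:} $r=0$, or $\mu(E)-w(E)<\mu(\xi)\le\mu(E)$ for some exceptional $E$. If $r=0$ we take any helix. If $r>0$ we take any helix with $E_{-1}=E$.
\item \emph{Second kind:} $\mu(E)-w(E)<-\mu(\xi)<\mu(E)$ for some exceptional $E$. We take the helix with $E_{-1}=E$ described at the beginning of section 5.
\end{itemize}

A \emph{table} $\beta$ is a finitely supported sequence of non-negative integers, written in the order $\dots,a_k,b_k,a_{k+1},b_{k+1},\dots$. We put $\A=\bigoplus a_kE_k$ and $\B=\bigoplus b_kE_k$. Let $\W_\beta\subset\Hom(\A,\B)$ be the space of morphisms whose components $E_k\to E_k$ vanish. By \ref{2.1}, every sheaf without zero-dimensional torsion is the cokernel of an injective $\f\in\W_\beta$ for a unique $\beta$, called its table. The numerical invariants of $\beta$ are, by definition, those of the class $[\B]-[\A]$. For two classes we write
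\[
[X,Y]=r(X)c(Y)-c(X)r(Y).
\]
A \emph{segment} of $\beta$ is a table obtained by replacing with zero all entries after some place. It is \emph{proper} if it differs from $0$ and from $\beta$. We call $\beta$ \emph{weakly admissible} if
\[
[E_k,\beta]>0\ \text{ whenever } a_k+b_k>0,\qquad [\gamma,\beta]\ge0\ \text{ for all proper segments }\gamma,
\]
and \emph{admissible} if all these inequalities are strict. Let $\lambda(\beta)$ be the discriminant of the last segment of rank one, or $0$ if there is none. Finally, put
\[
\varepsilon(\beta)=\sum_k a_kb_k-\sum_{j\ge k+3}(b_j-a_j)(b_k-a_k)\hom(E_j,E_{k+3}).
\]

\begin{theorem}
\emph{(i)} Let $\xi$ be of the first kind. The tables of the semi-stable sheaves of class $\xi$ are precisely the admissible tables of class $\xi$. For each of them the stable sheaves with table $\beta$ form a non-empty, smooth, irreducible, locally closed subset $X_\beta\subset\M(\xi)$ of codimension $\varepsilon(\beta)$. It is a geometric quotient, modulo $\Aut(\A)\times\Aut(\B)$, of the open set $W_\beta\subset\W_\beta$ of injective morphisms with stable cokernel.

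\smallskip
\noindent
\emph{(ii)} Let $\xi$ be of the second kind. Let $\beta$ be a table with $r(\beta)=r$ and $c(\beta)=-c$, and put $\ell=r(\Delta(\xi)-\Delta(\beta))\in\mathbb Z$. There is a semi-stable sheaf $\F$ of class $\xi$ whose dual $\F^*$ has table $\beta$ if and only if $\beta$ is weakly admissible, $\lambda(\beta)=0$, $\ell\ge0$, and
\begin{equation}\label{eq:second}
\Delta(\beta-\gamma)+\frac{\ell-\lambda(\beta-\gamma)}{r(\beta-\gamma)}\ \ge\ \Delta(\xi)
\end{equation}
for every proper segment $\gamma$ with $[\gamma,\beta]=0$. There is a stable such $\F$ if and only if, in addition, all inequalities \eqref{eq:second} are strict. These stable sheaves then form an irreducible locally closed subset $Y_\beta\subset\M(\xi)$ of codimension $\varepsilon(\beta)+(r-1)\ell$.
\end{theorem}

The strata are summarised below. The bundles $G_k$ are defined in \eqref{eq:mut}. For $E_k=\O(-k)$ we have $G_k=\Omega^1(-k)$, and the first row fixes the numbers $h^0(\F(k))$ and $h^0(\F\otimes\Omega^1(k))$.

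\begin{center}
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
& numbers that are fixed & sheaves, $\f\in\W_\beta$ & codimension\\
\hline
$X_\beta$ & $\hom(E_k,\F)$, $\hom(G_k,\F)$ & $\F=\Coker(\f)$ & $\varepsilon(\beta)$\\
\hline
$Y_\beta$ & $\hom(\F,E_k^*)$, $\hom(\F,G_k^*)$ & $\F\subset\Ker(\f^*)$, colength $\ell$ & $\varepsilon(\beta)+(r-1)\ell$\\
\hline
\end{tabular}
\end{center}

At the end of the paper we recover the strata of \cite{M1}. Note that for $r=0$ the theorem gives one stratification for each helix. Every exceptional bundle $E$ lies in a helix, so this decides the non-emptiness and the dimension of all loci $\hom(E,\F)=m$ of stable one-dimensional sheaves. We do not treat the incidence of the strata, nor do we describe $W_\beta$ by forbidden shapes of matrices, as \cite{M1} does for sextics.

One-dimensional sheaves of multiplicity $4$, $5$ and $6$ were classified in \cite{DrM}, \cite{M2} and \cite{M3}. The cohomological strata of line bundles on general plane curves are found in \cite{LV}. For resolutions by line bundles, the case of rank one is classical, see \cite{Go}, and bundles of rank two are treated in \cite{BS} and \cite{DM}. In higher rank, \cite{DM} gives necessary conditions and notes that stable and unstable bundles may have the same table. The stability of general Steiner bundles is settled in \cite{CHS}. Sheaves with nearly the maximal number of sections are classified in \cite{CHR}, and \cite{AC} bounds the slopes of subsheaves in terms of cohomology. Exceptional bundles chosen according to $\xi$ are used in \cite{D2} and \cite{CHW} to resolve the generic sheaf of $\M(\xi)$.

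The main difficulty is to prove that the strata are non-empty. We restrict a general $\f$ to a smooth cubic and regard its cokernel as an iterated generic extension, in the sense introduced for quivers by Reineke \cite{R}. We then sort the factors by slope, following the idea of the algorithm of Derksen and Weyman \cite{DW}. The choice of the helix forces the sorting to end with a single factor. An example in section 6 shows that line bundles cannot be used for all slopes.

\medskip
\noindent
{\sc Notations.} We write $\hom=\dim\Hom$, and $m\F$ for a direct sum of $m$ copies of $\F$. For a class of non-zero rank, $\mu=c/r$ and $\chi=r(P(\mu)-\Delta)$, where $P(t)=(t+1)(t+2)/2$. The Riemann--Roch formula reads
\[
\chi(X,Y)=r(X)r(Y)\big(P(\mu(Y)-\mu(X))-\Delta(X)-\Delta(Y)\big).
\]
In rank zero $\chi(X,X)=-c(X)^2$. An exceptional bundle $E$ is $\mu$-stable, with $\Delta(E)<1/2$ and $P(-w(E))=1/2+\Delta(E)$. Every other stable sheaf of positive rank has $\Delta>1/2$ (\cite{DLP}, \cite{D2}).

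\section{Resolutions by a helix}

We use the following facts from \cite{D1} and \cite{GR}. The slopes $\mu_k=\mu(E_k)$ strictly decrease, so $\Hom(E_k,E_j)=0$ for $j>k$. We have $\Ext^i(E_k,E_j)=0$ for $i>0$ and $j\le k+2$. By Serre duality it follows that $\Ext^1(E_k,E_j)=0$ for all $j,k$. Put $n_k=\hom(E_{k+1},E_k)=3[E_{k+1},E_k]$. Coevaluation and evaluation give exact sequences of bundles
\begin{equation}\label{eq:mut}
0\to E_{k+3}\to n_{k+2}E_{k+2}\to G_k\to0,\qquad 0\to G_k\to n_kE_{k+1}\to E_k\to0.
\end{equation}
A morphism $\f\in\W_\beta$ maps $a_kE_k$ into $\bigoplus_{j<k}b_jE_j$. Hence it restricts to a morphism $\f_\gamma\in\W_\gamma$ for every segment $\gamma$, and it induces a morphism in $\W_{\beta-\gamma}$.

\begin{prop}\label{2.1}
Every sheaf $\F$ without zero-dimensional torsion has a resolution
\[
0\lra\A\stackrel{\f}{\lra}\B\lra\F\lra0,\qquad \f\in\W_\beta,
\]
unique up to isomorphism. The table $\beta$ and the numbers $\hom(E_k,\F)$, $\hom(G_k,\F)$, $k\in\mathbb Z$, determine each other.
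\end{prop}

\begin{proof}
The module $\bigoplus_k\Hom(E_k,\F)$ is finitely generated over the ring of forms of degree divisible by $3$. So there is a morphism $\B\to\F$ that is surjective on every $\Hom(E_k,-)$, and therefore surjective. Its kernel $\A$ is locally free and satisfies $\Ext^1(E_k,\A)=0$ for all $k$.

We show that $\A$ is a sum of terms of the helix, as in Horrocks' criterion. If $\A\ne0$, let $k$ be minimal such that there is a non-zero $f\colon E_k\to\A$. By Serre duality $\Ext^1(\A,E_{k+1})=0$ and $\Ext^2(\A,E_{k+2})=0$. By \eqref{eq:mut}, composition with a class in $\Ext^2(E_k,E_{k+3})$ gives a surjection
\[
\Hom(\A,E_k)\lra\Ext^2(\A,E_{k+3})=\Hom(E_k,\A)^*.
\]
Hence $gf\neq0$ for some $g\colon\A\to E_k$, and $E_k$ splits off. We conclude by induction on the rank. After cancelling isomorphic summands we have $\f\in\W_\beta$. An isomorphism of cokernels lifts to a homotopy equivalence of resolutions. This is an isomorphism, because the components $E_k\to E_k$ of the differentials vanish.

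The relations $\hom(E_k,\F)=\sum_{j\le k}(b_j-a_j)\hom(E_k,E_j)$ form a unitriangular system. By \eqref{eq:mut} we have $\Ext^1(G_{k-3},E_j)=0$ for $j<k$, so every morphism $E_k\to E_j$ with $j<k$ factors through $n_{k-1}E_{k-1}$. Thus the cokernel of $\Hom(n_{k-1}E_{k-1},\F)\to\Hom(E_k,\F)$ has dimension $b_k$, that is,
\[
b_k=\hom(E_k,\F)-n_{k-1}\hom(E_{k-1},\F)+\hom(G_{k-3},\F).\qedhere
\]
\end{proof}

The semi-stable sheaves of class $\xi$ form a bounded family, and so do their duals. Hence only finitely many tables occur, and $X_\beta$, $Y_\beta$ are locally closed by semicontinuity. We give them the reduced structure.

\begin{prop}\label{2.2}
Let $\beta$ be a table of class $\xi$ with $W_\beta\ne\emptyset$. Then $X_\beta$ is smooth and irreducible of codimension $\varepsilon(\beta)$, and $\rho\colon W_\beta\to X_\beta$, $\f\mapsto\Coker(\f)$, is a geometric quotient.
\end{prop}

\begin{proof}
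By \ref{2.1}, $\rho$ is surjective and its fibres are the orbits. At a stable point $\F$ the space $\M(\xi)$ is smooth of dimension $1-\chi(\xi,\xi)$, with tangent space $\Ext^1(\F,\F)$. A morphism $\A\to\B$ has zero image in $\Ext^1(\F,\F)$ precisely if it has the form $h\f-\f g$. So the kernel of $d\rho$ is the tangent space to the orbit. The endomorphisms of the complex $\f$ form an extension of $\Hom(\F,\F)=\mathbb C$ by $\Hom(\B,\A)$. Hence all orbits have dimension
\[
o(\beta)=\hom(\A,\A)+\hom(\B,\B)-\hom(\B,\A)-1.
\]
Since $\chi(E_k,E_j)=\hom(E_k,E_j)+\hom(E_j,E_{k+3})$, every table satisfies
\begin{equation}\label{eq:dim}
\dim\W_\beta-o(\beta)=1-\chi(\beta,\beta)-\varepsilon(\beta).
\end{equation}
Thus $\rho$ has constant rank and $X_\beta$ has the stated codimension.

Next we construct local sections of $\rho$ in the analytic topology. Let $\F_t$ be a universal family on a neighbourhood of a point $0\in X_\beta$. As $\hom(E_k,\F_t)$ is constant, the surjection $\B\to\F_0$ extends to surjections $\B\to\F_t$, with kernels $\K_t$. For small $t$ they remain surjective on $\Hom(E_k,-)$ for the finitely many $k$ with $a_k>0$. For these $k$ the number $\hom(E_k,\K_t)$ is constant, so $\A\simeq\K_0$ extends to $\A\simeq\K_t$. The resulting morphisms $\f_t$ lie in $\W_\beta$, since otherwise $\F_t$ would have a smaller table.

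By the constant rank theorem, $\rho$ maps a small neighbourhood of $\f_0$ onto a submanifold of $\M(\xi)$. Because of the section, this submanifold contains a neighbourhood of $0$ in $X_\beta$. So $X_\beta$ is smooth. A surjective morphism from an irreducible variety to a normal variety whose fibres are the orbits is a geometric quotient (\cite{PV}, theorem 4.2).
\end{proof}

\section{Generic extensions on a cubic curve}

Fix a smooth cubic $C\subset\P^2$ and put $L_k=E_k|_C$. As $\Ext^1(E_k,E_{j+3})=0$, the restriction map $\Hom(E_k,E_j)\to\Hom(L_k,L_j)$ is surjective. In particular $L_k$ is simple, hence stable. For classes on $\P^2$ we have $\chi(X|_C,Y|_C)=3[X,Y]$.

We recall some facts about elliptic curves (\cite{At}; \cite{Po}, chapter 14). Let $\CC_k\subset D^b(C)$ consist of the objects $T\oplus U[1]$, where the sheaf $T$ has all Harder--Narasimhan slopes greater than that of $L_k$, and $U$ has all slopes at most that of $L_k$. Torsion sheaves have slope $\infty$. An autoequivalence of $D^b(C)$ identifies $\CC_k$ with the category of coherent sheaves and preserves semi-stability. For non-zero $X,Y\in\CC_k$ write $X\prec Y$ if $\chi(X,Y)>0$; under the identification this is the order by slope. If $X\prec Y$ are semi-stable, then $\Hom(Y,X)=0$, $\Ext^1(X,Y)=0$ and $\dim\Ext^1(Y,X)=\chi(X,Y)$.

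The objects of $\CC_k$ with a given class in $K(C)=\mathbb Z\oplus\operatorname{Pic}(C)$ form a smooth irreducible stack. Its tangent space at $Y$ is the traceless part of $\Ext^1(Y,Y)$. Let $h$ be the greatest common divisor of rank and degree. The general member is a sum of $h$ stable objects of equal rank and degree, whose determinants are general subject to their product being fixed. If the restriction of a table $\gamma$ is the class of a non-zero object of $\CC_k$, we denote by $Z(\gamma)$ the dense open set of semi-stable objects of this class. We put $Z(\gamma,m)=\{mY\mid Y\in Z(\gamma)\}$.

Let $S,T$ be irreducible constructible sets of objects of $\CC_k$. We write $S\sim T$ if they have the same closure in the moduli stack. Let $S*T$ be the set of middle terms of exact sequences with subobject in $S$ and quotient in $T$. This product is associative. As $\Ext^2$ vanishes, the stack of exact sequences is smooth with irreducible fibres over the stack of pairs of end terms. Hence $S*T$ is irreducible, and the product is compatible with $\sim$.

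For tables $\gamma=(a_j,b_j)$ and $\gamma'=(a'_j,b'_j)$ put
\[
\langle\gamma,\gamma'\rangle=\sum_j(a_ja'_j+b_jb'_j)+3\sum_{i>j}(b_i-a_i)(b'_j-a'_j)[E_i,E_j].
\]
Then $\langle\gamma,\gamma'\rangle-\langle\gamma',\gamma\rangle=3[\gamma,\gamma']$. Moreover $\langle\gamma,\gamma'\rangle=0$ if all non-zero entries of $\gamma$ precede those of $\gamma'$. We call $\gamma$ \emph{rigid} if $\langle\gamma,\gamma\rangle=1$ and $Z(\gamma)$ is a single stable object.

A \emph{chain} in $\CC_k$ is a sequence of pairs $(\gamma_i,m_i)$, $1\le i\le s$, such that $Z(\gamma_i)$ is defined, $m_i\ge1$, $\gamma_i$ is rigid if $m_i>1$, and $\langle\gamma_i,\gamma_j\rangle=0$ for $i<j$. Its \emph{weight} is $\sum m_i\gamma_i$ and its \emph{product} is $Z(\gamma_1,m_1)*\dots*Z(\gamma_s,m_s)$. It is \emph{sorted} if $[\gamma_i,\gamma_{i+1}]\le0$ for all $i$.

Consider a chain with $s=2$ and $n=3[\gamma_1,\gamma_2]>0$, and let $Y_i\in Z(\gamma_i)$. An extension of $m_2Y_2$ by $m_1Y_1$ is a representation of dimension $(m_1,m_2)$ of the Kronecker quiver with $n\ge3$ arrows. A \emph{brick} is a representation whose only endomorphisms are the scalars.

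\begin{prop}\label{3.1}
In this situation, if there is a brick of dimension $(m_1,m_2)$, then
\[
Z(\gamma_1,m_1)*Z(\gamma_2,m_2)\sim Z(m_1\gamma_1+m_2\gamma_2).
\]
\end{prop}

\begin{proof}
Put $X_j=m_jY_j$ and let $0\to X_1\stackrel{i}{\to}Y\stackrel{q}{\to}X_2\to0$ be the extension given by a brick. The exact sequences with ends in $Z(\gamma_j,m_j)$ form a smooth stack. It suffices to show that the image $D\subset\Ext^1(Y,Y)$ of its tangent space is the whole traceless part. By Serre duality we must show that an endomorphism $u$ of $Y$ with $\tr(uD)=0$ is a scalar.

The space $D$ contains $ieq$ for all $e\in\Ext^1(X_2,X_1)$. Hence $qui=0$, and $u$ induces endomorphisms $u_j$ of $X_j$. If $m_1>1$, then $Y_1$ is stable and $u_1$ is a constant matrix. Let $m_1=1$. Any traceless $\zeta_1\in\Ext^1(X_1,X_1)$ extends to some $\zeta\in\Ext^1(Y,X_1)$. The class $i\zeta$ comes from a deformation of the sequence that deforms $X_1$ by $\zeta_1$ and keeps $X_2$ fixed, so it lies in $D$. Thus $0=\tr(ui\zeta)=\tr(u_1\zeta_1)$, and $u_1$ is a scalar. The dual argument applies to $u_2$. Therefore $(u_1,u_2)$ is an endomorphism of the brick, hence a scalar. As $\Hom(X_2,X_1)=0$, so is $u$.
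\end{proof}

\begin{prop}\label{3.2}
For every chain there is a sorted chain with the same weight and with equivalent product, whose tables are combinations of the original ones with non-negative integer coefficients.
\end{prop}

\begin{proof}
Take two adjacent terms, say $(\gamma_1,m_1)$ and $(\gamma_2,m_2)$, with $n=3[\gamma_1,\gamma_2]>0$. Then $\langle\gamma_2,\gamma_1\rangle=-n$. By \cite{K}, theorem 4, the general Kronecker representation of dimension $(m_1,m_2)$ is either a brick or a sum $xR\oplus x'R'$ without self-extensions. Here $R,R'$ are bricks with linearly independent dimension vectors, $x\ge1$, $x'\ge0$, and one of $\Hom(R,R')$, $\Hom(R',R)$ is zero. In the first case we replace the two terms by $(m_1\gamma_1+m_2\gamma_2,1)$, using \ref{3.1}.

In the second case let $(p_1,p_2)$ and $(p'_1,p'_2)$ be the dimension vectors, and put $\delta=\sum p_i\gamma_i$, $\delta'=\sum p'_i\gamma_i$. If $x'=0$ we omit all that concerns $R'$; otherwise we choose the notation so that $[\delta,\delta']<0$. We replace the two terms by $(\delta,x),(\delta',x')$.

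The general extension is $xY\oplus x'Y'$, where $Y,Y'$ are general in $Z(\delta),Z(\delta')$ by \ref{3.1}. They vary independently, because a non-rigid $\gamma_i$ has $m_i=1$ and so enters only one summand. As $\Ext^1(Y',Y)=0$, the new product is equivalent to the old one.

If $x>1$, only rigid $\gamma_i$ enter $\delta$. Then $\langle\delta,\delta\rangle=p_1^2+p_2^2-np_1p_2=1$, and the single object $Y$ is dense in $Z(\delta)$, hence stable. So $\delta$ is rigid; likewise for $\delta'$. Next, $p_ip'_i>0$ implies that $\gamma_i$ is rigid. Hence $\langle\delta,\delta'\rangle$ and $\langle\delta',\delta\rangle$ are computed by the Euler form of the quiver, and they equal $\hom(R,R')$ and $\hom(R',R)$. One of these vanishes and the first is the smaller, so $\langle\delta,\delta'\rangle=0$. Orthogonality to the other terms follows by bilinearity. Thus we again have a chain.

Each replacement either shortens the chain, or keeps its length and increases the sum of the entries of $\sum\gamma_i$, since $R$ and $R'$ are not the two simple representations. This sum is bounded in terms of the weight, so the process stops.
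\end{proof}

\section{The strata of the first kind}

Fix a class $\eta$ with $r(\eta)>0$, or with $r(\eta)=0<c(\eta)$. Put $\theta(X)=[X,\eta]$ and $\theta_p=\theta(E_p)$. If $\theta_p>0$, then $\theta_{p+1}>0$, and we put
\begin{equation}\label{eq:kappa}
t_p=\theta_p/\theta_{p+1},\qquad \kappa_p=[E_p]-t_p[E_{p+1}],\qquad \nu_p=[E_{p+1},E_p]/\theta_{p+1}>0.
\end{equation}
We have $\theta(\kappa_p)=0$ and $(r,c)(\kappa_p)=\nu_p\cdot(r,c)(\eta)$. In this section $d$ is an integer such that
\[
r(\eta)=0\qquad\text{or}\qquad\mu(\eta)>\mu_{d-1}-w(E_{d-1}).\tag{$*$}
\]

\begin{prop}\label{4.1}
For all $p\ge d$ we have $\theta_p>0$ and $t_p^2-n_pt_p+1<0$.
\end{prop}

\begin{proof}
The quadratic expression equals $\chi(\kappa_p,\kappa_p)$, so the case $r(\eta)=0$ is clear. Let $r(\eta)>0$. From $\chi(E_{d-1},E_d)=0$ we get
\[
P(\mu_d-\mu_{d-1})=\Delta(E_{d-1})+\Delta(E_d)<P(-w(E_{d-1})).
\]
Hence $\mu_d<\mu_{d-1}-w(E_{d-1})<\mu(\eta)$. So for every $p\ge d$ we have $\theta_p>0$, and $(*)$ holds with $p$ in place of $d$. Now $\chi(E_{p-1},\kappa_p)=0$ gives
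\[
\Delta(\kappa_p)=P(\mu(\eta)-\mu_{p-1})-\Delta(E_{p-1})>1/2,
\]
which means that $\chi(\kappa_p,\kappa_p)<0$.
\end{proof}

\begin{prop}\label{4.2}
Let $\gamma,\gamma'$ be non-zero tables whose non-zero entries are among $b_d,a_{d+1},\dots,b_{k-1},a_k$. Assume that $\theta$ is positive on each of their non-zero segments ending before $a_k$. If $\theta(\gamma)\le0\le\theta(\gamma')$, then $\langle\gamma,\gamma'\rangle<0$.
\end{prop}

\begin{proof}
For $d\le p<k$ let $y_p\theta_p$ be the value of $\theta$ on the segment of $\gamma$ ending at $b_p$. Put $z_p=t_py_p$ for $p<k-1$, and $z_{k-1}=a_k$. The hypothesis gives $y_p\ge b_p$ and $z_p\ge a_{p+1}$. Put $K_p=y_p[E_p]-z_p[E_{p+1}]$. The coefficient of $E_j$ in the formal sum $\sum K_p$ is $b_j-a_j$. Also $\theta(K_p)=0$ for $p<k-1$, and $\theta(K_{k-1})=\theta(\gamma)$. With the same notations for $\gamma'$ we obtain
\[
\langle\gamma,\gamma'\rangle\le\sum_p\big(y_py'_p+z_pz'_p-n_pz_py'_p\big)+3\sum_{p>q}[K_p,K'_q].
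\]
In the second sum $K'_q=y'_q\kappa_q$, so $[K_p,K'_q]=y'_q\nu_q\theta(K_p)\le0$. For all $p$ we have $t_py_p\le z_p$ and $z'_p\le t_py'_p$. So the $p$-th term of the first sum is at most
\[
z_py'_p\,(1+t_p^2-n_pt_p)/t_p.
\]
By \ref{4.1} this is never positive. It is negative for $p=k-1$, because $\theta(\gamma)\le0$ forces $z_{k-1}>0$, and $\theta(\gamma')\ge0$ forces $y'_{k-1}>0$.
\end{proof}

\begin{prop}\label{4.3}
Let $\beta\neq0$ be a table supported in indices $\ge d$. Assume that $\theta(\beta)\ge0$ and that $\theta$ is positive on all proper segments. Then a general $\f\in\W_\beta$ is injective, and $\F=\Coker(\f)$ has the following properties.
\begin{enumerate}
\item[(i)] If $\theta(\beta)>0$, then $\F$ is torsion-free and $\theta$ is positive on its non-zero subsheaves.
\item[(ii)] If $\theta(\beta)=0$ and $r(\eta)>0$, then $\F$ is torsion-free and $\mu$-stable.
\item[(iii)] If $\theta(\beta)=0$ and $r(\eta)=0$, then $\F$ is a torsion-free sheaf of rank one on an integral curve, so it is stable.
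\end{enumerate}
In cases \emph{(i)} and \emph{(ii)}, $\F$ is locally free along any finite set fixed in advance.
\end{prop}

\begin{proof}
Let $\beta_k$ be the segment ending at $a_k$, and let $N_k(\f)$ be the cone of $\f_{\beta_k}|_C$. We claim that, for $k\ge d$, the set of objects $N_k(\f)$ with $\f$ general is equivalent to the product of a chain in $\CC_k$ of weight $\beta_k$, for which one of the following holds:
\begin{enumerate}
\item[(a)] $\theta$ is positive on all non-zero segments of all tables of the chain;
\item[(b)] $\beta_k=\beta$, $\theta(\beta)=0$, and the chain is the single term $(\beta,1)$.
\end{enumerate}
We argue by induction and stop if (b) occurs. As $\beta_d=0$, we start with the empty chain.

Assume (a) for $k-1$. A semi-stable object of $\CC_{k-1}$ with $\theta>0$ is a vector bundle of slope greater than that of $L_{k-1}$, because $\theta_{k-1}>0$. So our chain is also a chain in $\CC_k$, with the same product, and $\Ext^1(L_{k-1},N_{k-1}(\f))=0$. The object $N_k(\f)$ is the cone of a morphism
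\[
a_kL_k\lra N_{k-1}(\f)\oplus b_{k-1}L_{k-1}.
\]
Every such morphism comes from a choice of the corresponding columns of $\f$. Indeed, $\Ext^1(L_k,L_j)=0$ for $j<k$, and morphisms $L_k\to L_j$ lift to $\P^2$. Hence
\[
\{N_k(\f)\}\sim\{N_{k-1}(\f)\}*\{b_{k-1}L_{k-1}\}*\{a_kL_k[1]\}.
\]
The tables with a single entry $1$, at $b_{k-1}$ or at $a_k$, are rigid. We append them to the chain with multiplicities $b_{k-1}$ and $a_k$, omitting a term of multiplicity zero. Then we apply \ref{3.2} and get a sorted chain $(\gamma_i,m_i)_{1\le i\le s}$. Segments of sums are sums of segments, so $\theta$ is positive on the non-zero segments of $\gamma_i$ ending before $a_k$.

If all $\theta(\gamma_i)$ are positive, we have (a). Assume the contrary. The class $\eta|_C$ is that of an object of $\CC_k$, and $\theta(\gamma_i)>0$ means $\gamma_i|_C\prec\eta|_C$. As the chain is sorted, $\theta(\gamma_1)\le0$. For the same reason $\theta(\gamma_s)\ge0$, since otherwise $\theta(\beta_k)<0$. By \ref{4.2} we have $\langle\gamma_1,\gamma_s\rangle<0$. The definition of a chain now forces $s=1$ and $m_1=1$. So $\theta(\beta_k)\le0$, and we have (b). This proves the claim.

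If $\theta(\beta)>0$, then (a) holds for all $k$. So $\f$ is injective on all fibres over $C$, and $\F|_C$ is an iterated extension of semi-stable bundles with $\theta>0$. The degeneracy locus of $\f$ misses $C$, so it is finite and $\F$ is torsion-free. A saturated subsheaf of $\F$ restricts to a subsheaf of $\F|_C$. This proves (i).

If $\theta(\beta)=0$, then (b) occurs, so the cone of $\f|_C$ is general in $Z(\beta)$. For $r(\eta)>0$ it is a semi-stable bundle, and as before $\F$ is torsion-free and $\mu$-semi-stable. A proper saturated subsheaf of the same slope would restrict to a sum of some of the stable summands of $\F|_C$, with determinant a power of $\O_C(1)$. This is impossible for a general member of $Z(\beta)$, which proves (ii).

For $r(\eta)=0$ the form $\det(\f)$ cuts out a general divisor of $|\O_C(e)|$, where $e=c(\beta)$. This system has dimension $3e-1$, whereas reducible forms cut out a family of dimension at most $3e-2$. So $\det(\f)$ is irreducible, which proves (iii). The last assertion holds because every point lies on a smooth cubic.
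\end{proof}

\begin{prop}\label{4.4}
If $\xi$ is of the first kind and $\beta$ is an admissible table of class $\xi$, then $W_\beta\ne\emptyset$.
\end{prop}

\begin{proof}
Apply \ref{4.3} with $\eta=\xi$. If $r=0$, then $(*)$ holds for every $d$. If $r>0$, it holds for $d=0$, and $\beta$ is supported in indices $\ge0$ because $\mu(\xi)\le\mu_{-1}$.
\end{proof}

\section{The strata of the second kind}

In this section $\mu(E)-w(E)<-\mu(\xi)<\mu(E)$. Note that $-\mu(\xi)$ is not the slope of an exceptional bundle. If $E$ is a line bundle, we take $E_k=E(-k-1)$. Otherwise $E$ is the middle term of an exceptional triple $(E',E,E'')$ with $\mu(E'')-\mu(E')\le1$ (\cite{DLP}, \cite{D1}). We then take the helix given by the mutated triple
\[
E_{-1}=E,\qquad E_{-2}=\Coker\big(E'\to\Hom(E',E)^*\otimes E\big),\qquad E_{-3}=E''.
\]
Here $G_{-2}=E'$. Let $D,D'$ be any two of $E_{-1},E_{-2},E_{-3}$, possibly equal, or let $(D,D')=(E,E')$. Then $\Ext^1(D,D')=0$, and $\Ext^2(D,D'(-1))=0$ by stability. So $\sHom(D,D')$ is $1$-regular. It follows that the sheaves
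\begin{equation}\label{eq:gg}
\sHom(E_k,E_j)\ \text{ for }\lfloor j/3\rfloor<\lfloor k/3\rfloor,\qquad \sHom(E_k,G_{k-4})\ \text{ for }k\equiv2 \bmod 3
\end{equation}
are globally generated. We must decide when a general cokernel is locally free. The remaining sheaves $\sHom(E_k,E_j)$, $j<k$, need not be globally generated, so we first prove a substitute for Bertini's theorem.

\begin{prop}\label{5.1}
Let $\A,\B$ be sums of copies of $E_{k-2},E_{k-1},E_k$, every index in $\A$ being larger than every index in $\B$. Let $\V$ be a sheaf that is locally free on an open set $U\ne\emptyset$ and such that $\sHom(\A,\V)$ is globally generated. If $r(\B)+r(\V)-r(\A)\ge2$, then a general morphism $\A\to\B\oplus\V$ is injective on all fibres over $U$.
\end{prop}

\begin{proof}
Put $e=r(\B)-r(\A)$. We claim that for $\psi$ in a dense open subset of $\Hom(\A,\B)$, and for all $x\in\P^2$, the map
\[
\Hom(\A,\B)\lra\Hom(\Ker\psi(x),\Coker\psi(x))
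\]
is surjective. We prove this for an arbitrary helix. The claim is invariant under duality, so we may assume that $e\ge0$ and $\A\ne0$.

Apply \ref{4.3} with $d=k-2$. Take $\eta=[\B]-[\A]$ if this class has rank zero or slope at least $\mu_{k-3}$, and $\eta=[E_{k-3}]$ otherwise. The hypothesis on the segments holds because all entries $b_j$ precede all entries $a_j$. So $\psi$ is injective. Let $\Q$ be its cokernel. The map $\Hom(\A,\B)\to\Ext^1(\Q,\Q)$ is surjective, as there are no higher extensions among the three bundles. The target of the map in the claim is $\Ext^1(\Q,\Q\otimes^L\O_x)$. By Serre duality it is therefore enough to show that
\[
\Hom(\Q\otimes\I_x,\Q(-3))=0.
\]
If $e>0$, then $\Q$ is $\mu$-stable or has all Harder--Narasimhan slopes strictly between $\mu_k$ and $\mu_{k-3}=\mu_k+3$. The vanishing follows. If $e=0$, then $\Q$ has rank one on an integral curve of degree $m$. The colength of $\I_x\Q$ in $\Q$ is at most the multiplicity of $\det(\psi)$ at $x$, so at most $m$. A non-zero morphism would embed $\I_x\Q$ in $\Q(-3)$, whose Euler characteristic is $\chi(\Q)-3m$. This is impossible, and the claim is proved.

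Fix $x\in U$ and $s\ge1$. By the claim, the morphisms $\psi$ in our open set with $\dim\Ker\psi(x)=s$ have codimension at least $s(s+e)\ge s+e$. For each of them, the morphisms $\A\to\V$ that are not injective on $\Ker\psi(x)$ have codimension at least $r(\V)-s+1$. The sum is at least $3$, and $x$ moves in a surface.
\end{proof}

Let $\beta$ be a weakly admissible table of slope $-\mu(\xi)$ and put $\theta=[-,\beta]$. Cutting $\beta$ at the segments with $\theta=0$, we write it as a sum of consecutive tables $\beta^1+\dots+\beta^s$, to each of which \ref{4.3}(ii) applies with $d=0$. For general $\f$, the sheaf $\HH=\Coker(\f)$ thus has a filtration
\begin{equation}\label{eq:filt}
0=\HH_0\subset\HH_1\subset\dots\subset\HH_s=\HH
\end{equation}
whose quotients $\Q_i$ are $\mu$-stable with table $\beta^i$. Using also \ref{4.3}(i), we see that $\Coker(\f_\gamma)$ is torsion-free of positive rank for every segment $\gamma\ne0$.

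\begin{prop}\label{5.2}
Let $\beta$ be weakly admissible of slope $-\mu(\xi)$. If $\f\in\W_\beta$ is injective with torsion-free cokernel $\HH$, then $\HH^{**}/\HH$ has length at least $\lambda(\beta)$. Equality holds for general $\f$.
\end{prop}

\begin{proof}
The length in question is that of $\Coker(\f^*)$. Let $\gamma$ be the last segment of rank one, or $0$ if there is none. The sheaf $\Coker(\f_\gamma^*)$ is a quotient of $\Coker(\f^*)$, so its support $\Sigma$ is finite. If $\gamma\ne0$, it follows that $\Coker(\f_\gamma)$ is a twisted ideal sheaf of colength $\Delta(\gamma)$. So $\Coker(\f_\gamma^*)$ has length $\lambda(\beta)$, which gives the inequality.

Now let $\f$ be general. All segments after $\gamma$ have rank at least $2$, so all non-zero segments of $\beta-\gamma$ have positive rank. By \ref{4.3}(i) with $r(\eta)=0$, the morphism induced in $\W_{\beta-\gamma}$ is injective on the fibres over $\Sigma$. Hence $\Coker(\f^*)=\Coker(\f_\gamma^*)$ near $\Sigma$. It remains to show that $\HH$ is locally free outside $\Sigma$.

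We use induction on the segments after $\gamma$. Let $\F$ be the cokernel for the segment ending at $b_{k-1}$, and assume that it is locally free outside $\Sigma$. The next cokernel is that of a general morphism $a_kE_k\to\F$. By \ref{5.1} it is enough to write $\F$ as a direct sum of copies of $E_{k-1}$, $E_{k-2}$ and of a sheaf $\V$ with $\sHom(E_k,\V)$ globally generated.

If $E$ is a line bundle, take $\V=\F$. Otherwise we use \eqref{eq:gg}. If $k\equiv0 \bmod 3$, take $\V=\F$. If $k\equiv1$, take for $\V$ the cokernel for the segment ending at $a_{k-1}$. If $k\equiv2$, let $\V_0$ be the cokernel for the segment ending at $a_{k-2}$, so that
\[
\F=\Coker\big(a_{k-1}E_{k-1}\to\V_0\oplus b_{k-2}E_{k-2}\big)\oplus b_{k-1}E_{k-1}.
\]
The component $a_{k-1}E_{k-1}\to b_{k-2}E_{k-2}$ is the coevaluation map followed by a constant matrix. Let $\B'$ be the image of this matrix, and put $\V=\Coker(a_{k-1}E_{k-1}\to\V_0\oplus\B')$. This gives a direct sum of the required form. By \eqref{eq:mut}, $\V$ is a quotient of an extension of $a_{k-1}G_{k-4}$ by $\V_0$. As $\Ext^1(E_k,\V_0)=0$, we conclude by \eqref{eq:gg}.
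\end{proof}

\begin{prop}\label{5.3}
If $\beta$ satisfies the conditions in part \emph{(ii)} of the theorem, then it is the table of the dual of a semi-stable sheaf of class $\xi$. If the inequalities \eqref{eq:second} are strict, then $Y_\beta$ is non-empty and irreducible of codimension $\varepsilon(\beta)+(r-1)\ell$.
\end{prop}

\begin{proof}
Let $\f$ be general. By \ref{5.2}, $\HH=\Coker(\f)$ is locally free. We claim that the terms of \eqref{eq:filt} are its only saturated subsheaves of slope $\mu(\HH)$. Such a subsheaf induces in each $\Q_i$ either zero or a subsheaf of finite colength. If it is not a term of \eqref{eq:filt}, then for some $i$ it induces zero in $\Q_i$ and not in $\Q_{i+1}$. The extension $\HH_{i+1}/\HH_{i-1}$ then splits outside a finite set, so its class lies in the kernel of
\[
\Ext^1(\Q_{i+1},\Q_i)\lra\Ext^1(\Q_{i+1},\Q_i^{**}).
\]
This map is surjective, because $\Q_i$ and $\Q_{i+1}$ have disjoint singular sets by \ref{4.3}. Its target is non-zero by Riemann--Roch, as the two sheaves have the same slope and discriminants greater than $1/2$. Finally, $\Ext^1(E_j,\Q_i)=0$ for all indices $j$ occurring in $\beta^{i+1}$, so every extension class arises from an off-diagonal block of $\f$. The class is thus general and does not lie in the kernel. This proves the claim.

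Dually, the proper saturated subsheaves of $\HH^*$ of slope $\mu(\xi)$ are the sheaves $(\HH/\HH_i)^*$, $0<i<s$. Let $\F$ be the kernel of a general surjection from $\HH^*$ to the structure sheaf of $\ell$ general points. It is $\mu$-semi-stable of class $\xi$, and $\F^*=\HH$. By \ref{5.2}, the discriminant of $\F\cap(\HH/\HH_i)^*$ is the left-hand side of \eqref{eq:second} for $\gamma=\beta^1+\dots+\beta^i$. So $\F$ is semi-stable, and it is stable if the inequalities are strict.

The Quot scheme of quotients of length $\ell$ of a bundle of rank $r$ on $\P^2$ is irreducible of dimension $(r+1)\ell$ \cite{EL}. Consider the relative Quot scheme of $\Coker(\f)^*$ over the set of fibrewise injective $\f\in\W_\beta$. It is proper over this set, so it is irreducible of dimension $\dim\W_\beta+(r+1)\ell$. The open subset where the kernel is stable maps onto $Y_\beta$. By \ref{2.1} the fibres are orbits of $\Aut(\A)\times\Aut(\B)$, and as in \ref{2.2} they have dimension $o(\beta)$. The codimension follows from \eqref{eq:dim} and from $\chi(\beta,\beta)-\chi(\xi,\xi)=2r\ell$.
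\end{proof}

\section{There are no other strata}

The next two propositions, together with \ref{2.2}, \ref{4.4} and \ref{5.3}, complete the proof of the theorem.

\begin{prop}\label{6.1}
The table $\beta$ of a semi-stable sheaf $\F$ of class $\xi$ is admissible.
\end{prop}

\begin{proof}
Put $\theta=[-,\xi]$. If $r=0$, all $\theta_k$ are positive. Let $r>0$ and $b_k>0$. Then $\Hom(E_k,\F)\ne0$. As $\Delta(E_k)<\Delta(\F)$, semi-stability gives $\mu_k<\mu(\xi)$. If $a_k>0$, then $b_j>0$ for some $j<k$. So $\theta_k>0$ for all indices occurring in $\beta$.

Let $\gamma$ be a segment and $\F'=\Coker(\f_\gamma)$. The kernel $\K$ of $\F'\to\F$ embeds in a direct summand of $\A$, so $\theta(\K)>0$ unless $\K=0$. The image has $\theta\ge0$, being a subsheaf of $\F$. Hence $\theta(\gamma)\ge0$, and equality implies $\F'\subset\F$.

Assume that $\gamma$ is proper and $\theta(\gamma)=0$. Its last non-zero entry is some $a_{k+1}$, since otherwise a shorter segment would have $\theta<0$. Define $y_p\ge b_p$ for the table $\beta$ as in \ref{4.2}. In the notation \eqref{eq:kappa}, with $\eta=\xi$, we have
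\[
[\F]=\sum_py_p\kappa_p,\qquad[\F']=\sum_{p\le k}y_p\kappa_p.
\]
Both $\gamma$ and $\beta-\gamma$ have a non-zero entry $b_p$, so $y_p>0$ for some $p\le k$ and for some $p>k$. The class $\kappa_p/\nu_p-\kappa_{p+1}/\nu_{p+1}$ is a multiple of the class of a point. The multiple is positive, since $\chi(E_p,\kappa_p)=1$ and $\chi(E_p,\kappa_{p+1})=0$. So the reduced Hilbert polynomials of the classes $\kappa_p$ strictly decrease, and $\F'$ destabilises $\F$. This is a contradiction.
\end{proof}

\begin{prop}\label{6.2}
Let $\xi$ be of the second kind and let $\F$ be semi-stable of class $\xi$. Then the table $\beta$ of $\F^*$ satisfies the conditions in part \emph{(ii)} of the theorem. If $\F$ is stable, the inequalities \eqref{eq:second} are strict.
\end{prop}

\begin{proof}
The bundle $\F^*$ is $\mu$-semi-stable and its slope differs from every $\mu_k$. So the first two paragraphs of the preceding proof apply to it, and $\beta$ is weakly admissible. We have $\lambda(\beta)=0$ by \ref{5.2}, and $\ell$ is the length of $\F^{**}/\F$.

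Let $\gamma$ be a proper segment with $[\gamma,\beta]=0$. Then $\Coker(\f_\gamma)$ is a subsheaf of $\F^*$ of the same slope, and the quotient $\Q$ has a resolution with table $\beta-\gamma$. So $\Q$ has no zero-dimensional torsion, and it is torsion-free by $\mu$-semi-stability. The sheaf $\F\cap\Q^*$ has slope $\mu(\xi)$ and colength at most $\ell$ in $\Q^*\subset\F^{**}$. By \ref{5.2}, its discriminant is at most the left-hand side of \eqref{eq:second}. On the other hand, it is at least $\Delta(\xi)$, and larger if $\F$ is stable.
\end{proof}

We end with two examples for the helix $E_k=\O(-k)$. The first shows that the choice of the helix matters. The table of a morphism
\[
\O(-3)\oplus\O(-1)\lra\O(-2)\oplus6\O
\]
is admissible, of class $\xi=(5,2,5)$ with $\Delta(\xi)=17/25$. The column of linear forms factors through a summand $3\O$, which gives a subcomplex $\O(-1)\to3\O$ with $\theta=-1$. By the argument of \ref{6.1}, no cokernel is semi-stable.

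In the second example $r=0$. Let $h_k$ be the rank of the segment ending at $b_k$, so that $c=\sum h_k$ and $\chi=\sum(1-k)h_k$. A table is admissible precisely if $h_k$ is positive on an interval and zero elsewhere, and each non-zero $\min(a_k,b_k)$ is smaller than $\min(h_{k-1},h_k)$. For $\xi=(0,6,1)$ there are seven solutions. They give the strata of \cite{M1}, with the two cases of its stratum $X_4$ separated.

\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$(h_{-1},\dots,h_3)$ & $\A\to\B$ & $\varepsilon$ & in \cite{M1}\\
\hline
$(0,1,5,0,0)$ & $5\O(-2)\to4\O(-1)\oplus\O$ & $0$ & $X_0$\\
$(0,2,3,1,0)$ & $\O(-3)\oplus2\O(-2)\to\O(-1)\oplus2\O$ & $2$ & $X_1$\\
$(0,2,3,1,0)$ & $\O(-3)\oplus2\O(-2)\oplus\O(-1)\to2\O(-1)\oplus2\O$ & $4$ & $X_2$\\
$(0,3,1,2,0)$ & $2\O(-3)\oplus2\O(-1)\to\O(-2)\oplus3\O$ & $6$ & $X_3$\\
$(1,1,2,2,0)$ & $2\O(-3)\to\O(-1)\oplus\O(1)$ & $6$ & $X_4$\\
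$(1,1,2,2,0)$ & $2\O(-3)\oplus\O(-2)\to\O(-2)\oplus\O(-1)\oplus\O(1)$ & $7$ & $X_4$\\
$(1,2,1,1,1)$ & $\O(-4)\oplus\O(-1)\to\O\oplus\O(1)$ & $8$ & $X_5$\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{AC} C. Anghel, F. Chindea. \emph{Boij--S\"oderberg and Harder--Narasimhan polygons of vector bundles on projective space.} arXiv:2611.15790.

\bibitem{At} M. F. Atiyah. \emph{Vector bundles over an elliptic curve.} Proc. London Math. Soc. 7 (1957).

\bibitem{BS} G. Bohnhorst, H. Spindler. \emph{The stability of certain vector bundles on $\P^n$.} Lecture Notes in Math. 1507, Springer, 1992.

\bibitem{CHR} I. Coskun, J. Huizenga, N. Raha. \emph{Brill--Noether theory on the projective plane for bundles with many sections.} arXiv:2409.18008.

\bibitem{CHS} I. Coskun, J. Huizenga, G. Smith. \emph{Stability and cohomology of kernel bundles on $\P^n$.} arXiv:2204.10247.

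\bibitem{CHW} I. Coskun, J. Huizenga, M. Woolf. \emph{The effective cone of the moduli space of sheaves on the plane.} arXiv:1401.1613.

\bibitem{DW} H. Derksen, J. Weyman. \emph{On the canonical decomposition of quiver representations.} Compositio Math. 133 (2002).

\bibitem{DM} C. Dionisi, M. Maggesi. \emph{Minimal resolution of general stable vector bundles on $\P^2$.} arXiv:math/0002169.

\bibitem{D1} J.-M. Dr\'ezet. \emph{Fibr\'es exceptionnels et suite spectrale de Beilinson g\'en\'eralis\'ee sur $\P_2(\mathbb C)$.} Math. Ann. 275 (1986).

\bibitem{D2} J.-M. Dr\'ezet. \emph{Fibr\'es exceptionnels et vari\'et\'es de modules de faisceaux semi-stables sur $\P_2(\mathbb C)$.} J. Reine Angew. Math. 380 (1987).

\bibitem{DLP} J.-M. Dr\'ezet, J. Le Potier. \emph{Fibr\'es stables et fibr\'es exceptionnels sur $\P_2$.} Ann. Sci. \'Ecole Norm. Sup. 18 (1985).

\bibitem{DrM} J.-M. Dr\'ezet, M. Maican. \emph{On the geometry of the moduli spaces of semistable sheaves supported on plane quartics.} arXiv:0910.5327.

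\bibitem{EL} G. Ellingsrud, M. Lehn. \emph{Irreducibility of the punctual quotient scheme of a surface.} Ark. Mat. 37 (1999).

\bibitem{GR} A. L. Gorodentsev, A. N. Rudakov. \emph{Exceptional vector bundles on projective spaces.} Duke Math. J. 54 (1987).

\bibitem{Go} G. Gotzmann. \emph{A stratification of the Hilbert scheme of points in the projective plane.} Math. Z. 199 (1988).

\bibitem{K} V. G. Kac. \emph{Infinite root systems, representations of graphs and invariant theory.} Invent. Math. 56 (1980).

\bibitem{LV} H. Larson, S. Vemulapalli. \emph{Brill--Noether theory of smooth curves in the plane and on Hirzebruch surfaces.} arXiv:2408.12678.

\bibitem{M2} M. Maican. \emph{On the moduli spaces of semi-stable plane sheaves of dimension one and multiplicity five.} arXiv:1007.1815.

\bibitem{M1} M. Maican. \emph{On the moduli space of semi-stable plane sheaves with Euler characteristic one and supported on sextic curves.} arXiv:1105.0112.

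\bibitem{M3} M. Maican. \emph{The classification of semi-stable plane sheaves supported on sextic curves.} arXiv:1205.0278.

\bibitem{Po} A. Polishchuk. \emph{Abelian varieties, theta functions and the Fourier transform.} Cambridge University Press, 2003.

\bibitem{PV} V. L. Popov, E. B. Vinberg. \emph{Invariant theory.} Algebraic Geometry IV, Encyclopaedia Math. Sci. 55, Springer, 1994.

\bibitem{R} M. Reineke. \emph{The monoid of families of quiver representations.} Proc. London Math. Soc. 84 (2002).

\end{thebibliography}

\end{document}
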